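\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\RR}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tp}{^{\mathsf t}}

\begin{document}

\title[A unique Fock representation in a rough expanding universe]{A unique Fock representation for Klein-Gordon modes in a rough expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar field in a finite expanding universe has an effective squared mass that varies in time and may destabilize its longest modes. We show that unitarity of the evolution, by itself, selects the Fock representation of such a field. No symmetry is required of the vacuum or of the background, and unitarity is needed only on a set of times of positive measure. When the squared mass is homogeneous and locally integrable, a Fock representation with unitary evolution exists if and only if the squared mass is locally square integrable. The same holds after adding inhomogeneities, which need only be square integrable over space-time wherever space is flat and away from the boundary. Earlier uniqueness theorems assume a homogeneous mass with two derivatives and a symmetric vacuum. In de Sitter space with Hubble constant $H$, the energy density of the unstable massless modes tends to $3H^4/8\pi^2$ in every state of finite particle number, without any assumption of equipartition.
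\end{abstract}

\maketitle

\section{Introduction}

A universe dominated by a positive cosmological constant expands as $a(t)=e^{Ht}$, with $H^2=\Lambda/3$. In conformal time, a rescaled massless scalar field that is minimally coupled to this background obeys a flat wave equation with squared mass
$$\mu^2=-2a^2H^2 .$$
One after another, its long-wavelength modes lose their restoring force.

Broadbridge and Deutscher \cite{BD} studied this process in a comoving ball with a reflecting wall, where only finitely many modes are unstable at any time. They obtained a preferred representation for each frozen time by combining the Fock representation of the stable modes with the Stone-von Neumann theorem for the rest. They also argued that the unstable, or dark, modes have constant energy density if energy is shared equally among them. The same accounting has since been applied to the electromagnetic field \cite{BBH}. That construction does not decide whether the representations at different times agree, whether they carry a unitary evolution, or whether another choice would serve equally well.

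The strongest answers known to us are those of Cortez, Mena Marug\'an, Olmedo and Velhinho \cite{CMOV1,CMOV2}, reviewed in \cite{CMV}. On a closed space of dimension at most three, they consider a mass that depends on time alone and has a locally integrable second derivative. They prove that the massless Fock representation has unitary dynamics. They also prove that it is the only such Fock representation among those whose vacuum is invariant under a large group of symmetries of the Laplacian. The symmetry serves to decouple the modes. De Sitter space is treated in \cite{CBMV,CC}, and the two requirements of symmetry and unitarity remain the working criterion \cite{MTV}.

There is also a long-standing theory of unitary evolution in regular external potentials on Minkowski space \cite{SSS,Der}. In lowest-order perturbation theory, the number of particles created by a weak gravitational field is given by a space-time integral of squared curvature \cite{ZS,BirD}. This suggests that square integrability, and not differentiability, is the natural hypothesis.

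Here we remove the symmetry requirement altogether, allow the mass to vary in space, and find the exact regularity threshold in time. Section 2 specifies the admissible masses and Section 3 the Fock representations. In Section 4 we show, to all orders, that the evolution is unitary in one fixed Fock space exactly when $\mu^2$ is locally square integrable (Theorem \ref{T1}). The main tool is the Strichartz inequality for orthonormal functions of Frank and Sabin \cite{FS}. Inequalities of this kind were first applied to time-dependent potentials, for the Schr\"odinger equation, in \cite{FLLS}.

Section 5 draws cosmological consequences and replaces equipartition by an exact calculation (Theorem \ref{T2}). In Section 6 we prove the main result: any Fock representation with unitary evolution is equivalent to the fixed one (Theorem \ref{T3}). The idea of integrating the unitarity condition over time comes from the mode-by-mode proofs in \cite{CMOV1,CMOV2}. We apply it to operators that may couple all the modes. Two technical estimates are proved in the appendices.

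\section{Classical Klein-Gordon field in a rough expanding space-time}

Let space be a compact connected three-dimensional Riemannian manifold $\Sigma$ of volume $|\Sigma|$. Its boundary, the wall, is smooth and may be empty. The ball of \cite{BD} and the flat torus are the main examples. With $\hbar=c=1$, take the metric $a(\eta,x)^2(d\eta^2-d\ell^2)$, where $d\ell^2$ is the metric of $\Sigma$. For flat $\Sigma$, a field $\Phi$ of mass $m$ and curvature coupling $\xi$ gives, in terms of $\phi=a\Phi$,
\begin{equation}\label{KG}
\phi''-\Delta\phi+\mu^2\phi=0,\qquad \mu^2=a^2\left[m^2+(\xi-\tfrac16)R\right].
\end{equation}
Here $R$ is the scalar curvature and a prime denotes $\partial_\eta$. Curvature of $\Sigma$ only adds a smooth static term to $\mu^2$. As in \cite{BD}, the normal derivative of $\phi$ vanishes on the wall, and the canonical variables are $\phi$ and $\phi'$.

Let $\eta$ range over an open interval $I$ containing $0$. Throughout, we assume that
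\begin{equation}\label{class}
\mu^2=1+V,\qquad V=s(\eta)+u(\eta,x)+v(\eta,x),
\end{equation}
where the three terms are real and, for every compact interval $J\subset I$,
\begin{enumerate}
\item[(a)] $s\in L^1(J)$;
\item[(b)] $u$ and $u'$ are bounded on $J\times\Sigma$;
\item[(c)] $v\in L^2(J\times\Sigma)$, and $v$ vanishes for $x$ outside a compact set that does not meet the wall and near which $\Sigma$ is flat.
\end{enumerate}
This covers every smooth mass on every $\Sigma$. On a flat torus it covers every square integrable $\mu^2$. We call $\mu^2$ \emph{locally square integrable} if it lies in $L^2(J\times\Sigma)$ for every $J$. Within the class \eqref{class}, that is equivalent to $s\in L^2_{\rm loc}(I)$.

Let $e_j$ be a real orthonormal basis of eigenfunctions, with $-\Delta e_j=k_j^2e_j$. Put $K=(1-\Delta)^{1/2}$, with eigenvalues $\omega_j=(1+k_j^2)^{1/2}$. Weyl's law with sharp remainder \cite{Seeley,SV} states that
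\begin{equation}\label{Weyl}
\#\{j:k_j\le\lambda\}=\frac{|\Sigma|}{6\pi^2}\lambda^3+O(\lambda^2),
\end{equation}
and the same holds for the $\omega_j$. In particular $\sum_j\omega_j^{-4}<\infty$.

Phase space is $\hh=L^2(\Sigma;\mathbb C)$, with coordinate and symplectic form
$$f=2^{-1/2}(K^{1/2}\phi+iK^{-1/2}\phi'),\qquad \operatorname{Im}\jb{f,g}.$$
Equation \eqref{KG} becomes
\begin{equation}\label{first}
f'=-iKf-i(2K)^{-1/2}V\phi,\qquad \phi=(2K)^{-1/2}(f+\bar f).
\end{equation}
We write its flow from time $0$ as
$$U(\eta)=e^{-iK\eta}S(\eta),\qquad S(\eta)=1+\Gamma(\eta).$$
For bounded $V$, the map $S$ solves a linear differential equation with a bounded Hamiltonian generator, so it is invertible and symplectic. For unbounded $V$ it will be constructed in Section 4.

Operators on $\hh$ are real-linear, and $X\tp$ is the transpose for the inner product $\re\jb{\cdot,\cdot}$. The Schatten class $\Sch_p$ consists of the compact operators whose singular values lie in $\ell^p$, with norm $\|\cdot\|_p$. We use H\"older's inequality $\|XY\|_r\le\|X\|_p\|Y\|_q$, where $1/r=1/p+1/q$. The notation $X\equiv Y$ means that $X-Y$ lies in the Hilbert-Schmidt class $\Sch_2$. Fourier transforms in time are $\hat g(\lambda)=\int g(\eta)e^{i\lambda\eta}d\eta$.

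\section{Canonical field quantization and unstable modes}

Let $W(f)$, $f\in\hh$, be the Weyl operators on the Fock space over $\hh$. We call this representation $\pi_1$. Shale's theorem \cite{Shale} states that, for a bounded invertible symplectic map $M$, there is a unitary $\mathcal U$ with $\mathcal UW(f)\mathcal U^*=W(Mf)$ for all $f$ if and only if $M\tp M\equiv1$.

Other Fock representations are specified by their covariance. This is a real-linear, positive, injective, self-adjoint operator $Q$ with $iQi^{-1}=Q^{-1}$. The representation $\pi_Q$ is
$$W_Q(f)=W(Q^{1/2}f),\qquad f\in D(Q^{1/2}).$$
The covariance may be unbounded and may couple any modes. So the definition includes all bounded complex structures, as well as all the mode-by-mode complex structures of \cite{CMOV1,CMOV2}. If $Q$ is bounded and $Q\equiv1$, then $\pi_Q$ is unitarily equivalent to $\pi_1$ by Shale's theorem.

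The representations of \cite{BD} are of this last kind. At a time when $\mu^2$ is finite and homogeneous, a stable mode has frequency $\Omega_j=(k_j^2+\mu^2)^{1/2}$, and its block of $Q$ has eigenvalues $(\Omega_j/\omega_j)^{\pm1}=1+O(\omega_j^{-2})$. On the finitely many other modes, the Stone-von Neumann theorem allows us to take $Q=1$. Hence $Q\equiv1$, and the time-frozen representations are all equivalent to $\pi_1$.

We say that $\pi_Q$ \emph{implements} a bounded invertible symplectic map $U$ if $Q^{1/2}$ has a core $\mathcal D$ with $U\mathcal D=\mathcal D$, and some unitary $\mathcal U$ satisfies $\mathcal UW_Q(f)\mathcal U^*=W_Q(Uf)$ on $\mathcal D$.

To handle unbounded covariances, we pass to the Cayley transform
$$Z(Q)=1-2(1+Q)^{-1}.$$
It is a symmetric contraction, and $\pm1$ are not eigenvalues. The relation $iQi^{-1}=Q^{-1}$ makes it antilinear.

Suppose that $\pi_Q$ implements $U$, and put $M=Q^{1/2}UQ^{-1/2}$ on $Q^{1/2}\mathcal D$. Since $W(g_n)\to1$ strongly if and only if $g_n\to0$, both $M$ and $M^{-1}$ are bounded. Therefore $U$ maps $D(Q^{1/2})$ onto itself, and $M\tp M\equiv1$ by Shale's theorem. With $\Theta=Q^{1/2}(1+Q)^{-1/2}$, we have the identity of closed quadratic forms
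$$1+U\tp QU=(1+Q)^{1/2}\left[1-\Theta^2+\Theta M\tp M\Theta\right](1+Q)^{1/2}.$$
The bracket is bounded below by a positive constant and is $\equiv1$, so its inverse is also $\equiv1$. Inverting both sides shows that
\begin{equation}\label{Zimp}
\pi_Q\text{ implements }U\quad\Longrightarrow\quad Z(U\tp QU)\equiv Z(Q).
\end{equation}

\section{Non-autonomous quantum evolution: criterion for unitarity}

\subsection{Bounds for the free modes}
Fix $J=[0,\eta_1]\subset I$; negative times are treated by reflection. Constants may depend on $J$, but can be kept the same for its subintervals. Define $T:\hh\to L^2(J\times\Sigma)$ by
$$(Tf)(\eta)=(2K)^{-1/2}e^{-iK\eta}f,\qquad \chi_j=Te_j .$$
For a real function $y$ on $J\times\Sigma$, put
$$L[y]f=T^*(y\,Tf),\qquad N[y]f=T^*(y\,\overline{Tf}).$$
The operator $L[y]$ is complex-linear, self-adjoint and increasing in $y$. The operator $N[y]$ is antilinear and symmetric, with matrix $\int y\bar\chi_j\bar\chi_l$. It describes the creation of pairs.

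For $y$ supported as in (c), Appendix A proves that
\begin{equation}\label{key}
\|L[y]\|_4+\|N[y]\|_2\le C\|y\|_{L^2(J\times\Sigma)} .
\end{equation}
For a function $y$ of time alone, $L[y]=(2K)^{-1}\int_Jy$, and $K^{-1}\in\Sch_4$. Since $|V|\le|s|+\|u\|_\infty+|v|$, it follows that
\begin{equation}\label{eps}
\|L[\,|V|\,]\|_4\le C\epsilon,\qquad \epsilon=\|s\|_{L^1(J)}+|J|\,\|u\|_\infty+\|v\|_{L^2(J\times\Sigma)} .
\end{equation}

Let $P_\eta$ be multiplication by the indicator function of $[0,\eta]$, and put $u_{jl}=\jb{e_j,ue_l}$. Integrate by parts in time and use $\omega_j+\omega_l\ge2(\omega_j\omega_l)^{1/2}$. The matrix elements of $N[P_\eta u]$ are then bounded by
$$\frac1{4\omega_j\omega_l}\left(|u_{jl}(0)|+|u_{jl}(\eta)|+\int_0^\eta|u_{jl}'|\,d\tau\right).$$
These are square summable, because $\|K^{-1}yK^{-1}\|_2\le\|K^{-1}\|_4^2\|y\|_\infty$. Together with \eqref{key}, this gives
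\begin{equation}\label{B}
-iN[P_\eta V]\equiv-iN[P_\eta s]=:B(\eta).
\end{equation}
The operator $B(\eta)$ is antilinear and diagonal, with entries
\begin{equation}\label{beta}
\beta_j(\eta)=\frac{-i}{2\omega_j}\int_0^\eta s(\tau)e^{2i\omega_j\tau}d\tau .
\end{equation}

\subsection{Solution to all orders}
First let $V$ be bounded. Duhamel's formula for \eqref{first} is
\begin{equation}\label{Duh}
S(\eta)f=f-iT^*P_\eta V\phi,\qquad \phi=2\re Tf-GV\phi,
\end{equation}
where $(GF)(\eta)=\int_0^\eta K^{-1}\sin(K(\eta-\tau))F(\tau)\,d\tau$. Put
$$w=|V|^{1/2},\qquad \vartheta=\operatorname{sgn}V,\qquad A=wT,\qquad \mathcal G=wGw .$$
By \eqref{eps}, $\|A\|_8^2=\|A^*A\|_4\le C\epsilon$.

The operator $i(AA^*-\overline{AA^*})$ has the kernel $wK^{-1}\sin(K(\eta-\tau))w$, and $\mathcal G$ is its part with $\tau<\eta$. We use the theorem of Macaev on triangular truncation \cite{GK}: for $1<p<\infty$ and any finite family of mutually orthogonal projections $\Pi_n$,
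$$\Big\|\sum_{n>l}\Pi_nX\Pi_l\Big\|_p\le C_p\|X\|_p .$$
Take the projections onto the cells of a partition of $J$. As the mesh tends to zero, the truncations converge to $\mathcal G$ in operator norm, since the kernel is bounded. Hence $\|\mathcal G\|_4\le C\epsilon$.

If $\epsilon$ is small, the second equation of \eqref{Duh} can be solved for $w\phi$, and the first becomes
\begin{equation}\label{Gamma}
\Gamma(\eta)=-iA^*P_\eta\vartheta\,(1+\mathcal G\vartheta)^{-1}\,2\re A .
\end{equation}

For unbounded $V$, replace $V$ by $V\mathbf 1_{|V|\le n}$. The corresponding operators $A_n=\mathbf 1_{|V|\le n}A$ converge in $\Sch_8$. Applying the truncation bound to differences shows that the $\mathcal G_n$ converge in $\Sch_4$. So \eqref{Gamma} converges in $\Sch_4$, uniformly in $\eta$. The limit defines $S(\eta)$, which is again invertible and symplectic and satisfies \eqref{Gamma}.

In \eqref{Gamma}, write $(1+\mathcal G\vartheta)^{-1}=1-\mathcal G\vartheta(1+\mathcal G\vartheta)^{-1}$. The second term contributes a Hilbert-Schmidt operator, because $\frac18+\frac14+\frac18=\frac12$. Therefore
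\begin{equation}\label{Born}
\Gamma(\eta)\in\Sch_4,\qquad \Gamma(\eta)\equiv-iL[P_\eta V]-iN[P_\eta V].
\end{equation}

An arbitrary $J$ can be cut into finitely many intervals on which $\epsilon$ is small. Then $S$ is a product of factors $1+\Gamma_n$ with $\Gamma_n\in\Sch_4$, and this product is $\equiv1+\sum_n\Gamma_n$. Since $L$ and $N$ are additive, \eqref{Born} holds on all of $J$. Finally, $-iL$ is skew and $-iN$ is symmetric, so \eqref{B} yields
\begin{equation}\label{main}
\Gamma(\eta)\in\Sch_4,\qquad \Gamma(\eta)+\Gamma(\eta)\tp\equiv2B(\eta).
\end{equation}

\subsection{The threshold for unitarity}
By \eqref{main}, $U\tp U=S\tp S\equiv1+2B$. So $\pi_1$ implements $U(\eta)$ if and only if $\sum_j|\beta_j(\eta)|^2<\infty$. Appendix B deduces two facts from \eqref{Weyl}. First, for $g$ supported in $J$,
\begin{equation}\label{samp}
\sum_j\omega_j^{-2}|\hat g(\pm2\omega_j)|^2\le C\|g\|_{L^2}^2 .
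\end{equation}
Second, there is a length $\ell_0>0$ with the following property. If $g\in L^1$ is real and supported in an interval of length $\ell_0$, and the sum in \eqref{samp} is finite, then $g\in L^2$.

If $s\in L^2_{\rm loc}$, the first fact with $g=P_\eta s$ shows that $\beta(\eta)\in\ell^2$. Conversely, suppose that $\beta(\eta)\in\ell^2$ for all $\eta$. The second fact, applied to $\beta(\eta)-\beta(\eta_0)$, shows that $s$ is square integrable on every short interval $[\eta_0,\eta]$. We have proved the following.

\begin{theorem}\label{T1}
For a mass of the class \eqref{class}, the representation $\pi_1$ implements $U(\eta)$ for all $\eta\in I$ if and only if $\mu^2$ is locally square integrable.
\end{theorem}

\section{Cosmological implications}

In this section $\Sigma$ is flat. By \eqref{KG},
$$\int\mu^4\,d\eta\,d^3x=\int\left[m^2+(\xi-\tfrac16)R\right]^2\sqrt{|g|}\;d^4x .$$
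On a torus, local finiteness of this invariant guarantees unitary evolution, however inhomogeneous the conformal factor may be. This is a non-perturbative counterpart of the formulas in \cite{ZS,BirD}.

For a homogeneous scale factor $a>0$ with $a'$ locally absolutely continuous, $\mu^2=a^2m^2+(6\xi-1)a''/a$. Unless $\xi=1/6$, the criterion is then $a''\in L^2_{\rm loc}$. It allows the jump in $a''$ at an abrupt end of inflation.

Consider next a sudden singularity \cite{Barrow}, modelled by $a=1+|\eta-\eta_0|^\nu$ with $1<\nu<2$, and let $\xi\ne1/6$. The evolution through $\eta_0$ is unitary when $\nu>3/2$. When $\nu\le3/2$, Theorem \ref{T3} below shows that no Fock representation implements it at all times. Sufficient conditions for finite particle creation up to cosmological singularities were given by Bachelot \cite{Bach}.

We now return to the setting of \cite{BD}, with $m=\xi=0$ and $a=(1-H\eta)^{-1}$. The unstable modes are those with $k_j<\kappa=\sqrt2\,aH$. Write $\phi_j=\jb{e_j,\phi}$. The contributions of these modes to the volume-averaged energy density and pressure of the stress tensor are
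\begin{align*}
\rho_D&=\frac1{2|\Sigma|a^4}\sum_{k_j<\kappa}\left\langle(\phi_j'-aH\phi_j)^2+k_j^2\phi_j^2\right\rangle,\\
p_D&=\frac1{2|\Sigma|a^4}\sum_{k_j<\kappa}\left\langle(\phi_j'-aH\phi_j)^2-\tfrac13k_j^2\phi_j^2\right\rangle .
\end{align*}
The dark Hamiltonian of \cite{BD} is the different quantity
$$H_D=\frac12\sum_{k_j<\kappa}\left[\phi_j'^2+(k_j^2-\kappa^2)\phi_j^2\right].$$
These are finite sums, and no renormalization is applied. The expectation is taken in any state of $\pi_1$, pure or mixed, that has finite mean particle number at $\eta=0$.

For $k_j=k>0$, we have $\phi_j=F_kc_j+\bar F_kc_j^\dagger$, with the Bunch-Davies mode function
$$F_k=\frac{e^{-ik\eta}}{\sqrt{2k}}\left(1+\frac{iaH}{k}\right),\qquad F_k'-aHF_k=-ik\frac{e^{-ik\eta}}{\sqrt{2k}} .$$
When $c_j$ is expressed through the operators of $\pi_1$, the coefficient of the creation operator has modulus $(2\omega_j)^{-1/2}|\omega_jF_k(0)-iF_k'(0)|=O(k^{-2})$. Hence the numbers $n_j=\jb{c_j^\dagger c_j}$ are summable. Since $|\jb{c_j^2}|\le n_j+\sqrt{n_j}$, every $z\in\mathbb C$ satisfies
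\begin{equation}\label{state}
\left|\jb{(zc_j+\bar zc_j^\dagger)^2}-|z|^2\right|\le C|z|^2\sqrt{n_j}.
\end{equation}

The terms $|z|^2$ give the following contributions of one mode to $|\Sigma|a^4\rho_D$, $|\Sigma|a^4p_D$ and $\jb{H_D}$ respectively:
\begin{equation}\label{three}
\frac k2+\frac{\kappa^2}{8k},\qquad \frac k6-\frac{\kappa^2}{24k},\qquad \frac k2-\frac{\kappa^2}{4k}-\frac{\kappa^4}{16k^3}.
\end{equation}
Partial summation of \eqref{Weyl} over $0<k_j<\kappa$ gives
\begin{gather*}
\sum k_j=\frac{|\Sigma|\kappa^4}{8\pi^2}+O(\kappa^3),\qquad \sum k_j^{-1}=\frac{|\Sigma|\kappa^2}{4\pi^2}+O(\kappa),\\
\sum k_j^{-3}=\frac{|\Sigma|}{2\pi^2}\ln\kappa+O(1).
\end{gather*}

It remains to bound the dependence on the state. By \eqref{state} and the Cauchy-Schwarz inequality, the corrections to the first two sums are at most
$$C\Big[\sum(k_j+\kappa^2/k_j)^2\Big]^{1/2}=O(\kappa^{5/2}).$$
For $k<\kappa$ we have $|F_k'|^2+\kappa^2|F_k|^2\le C\kappa^4k^{-3}$, so the correction to $\jb{H_D}$ is at most $C\kappa^4(\sum k_j^{-6})^{1/2}=O(\kappa^4)$. The constant mode has the form $a(X_0+X_1\int_0^\eta a^{-2})$, where $X_0$ and $X_1$ have finite second moments. It adds $O(a^{-2})$ to the first two sums and $O(a^4)$ to the third. Substituting $\kappa^4=4a^4H^4$ gives the result.

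\begin{theorem}\label{T2}
In every state of finite mean particle number, as $a\to\infty$,
\begin{gather*}
\rho_D=\frac{3H^4}{8\pi^2}+O(a^{-1}),\qquad p_D=\frac{H^4}{24\pi^2}+O(a^{-1}),\\
\frac{\jb{H_D}}{|\Sigma|a^4}=-\frac{H^4}{8\pi^2}\ln a+O(1).
\end{gather*}
\end{theorem}

Thus the constant density anticipated in \cite{BD} holds for the stress tensor, although \eqref{three} is far from equipartition. It does not hold for $H_D$. The pressure is positive, so the density is sustained by the arrival of newly unstable modes. Its limit is a fraction $GH^2/\pi$ of the critical density, where $G$ here is Newton's constant. State independence of the full renormalized tensor at late times is a related known result \cite{And}.

\section{Uniqueness of the preferred physical representation}

Let $Q$ be any covariance and put $Z=Z(Q)$. Suppose that $\pi_Q$ implements $U(\eta)$ for all $\eta$ in a set $E_0$ of positive outer measure. After shrinking $E_0$, and reflecting time if necessary, we may assume that $E_0\subset J=[0,\eta_1]$. Put $\alpha_\eta(X)=e^{-iK\eta}Xe^{iK\eta}$, and consider the strongly continuous family of antilinear operators
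$$D(\eta)=Z-\alpha_\eta(Z)+\alpha_\eta(B(\eta)).$$
We first show that $D(\eta)$ is smaller than $Z$, and then that $Z$ is as small as $D(\eta)$.

\subsection{Expansion of the evolved covariance}
Fix $\eta\in E_0$, and write
$$Q_\eta=\alpha_{-\eta}(Q),\qquad Z_\eta=\alpha_{-\eta}(Z),\qquad C_\eta=(1+Q_\eta)^{-1}=\tfrac12(1-Z_\eta).$$
Let $Y=(SS\tp)^{-1}-1$. By \eqref{main}, $S^{-1}\equiv1-\Gamma$, $Y\in\Sch_4$ and $Y\equiv-\Gamma-\Gamma\tp$. Now
$$1+U\tp QU=S\tp(1+Y+Q_\eta)S,$$
and $\tilde C=(1+Y+Q_\eta)^{-1}$ is bounded because $1+Y\ge\|S\|^{-2}$. The resolvent identity gives $\tilde C=C_\eta-C_\eta YC_\eta+C_\eta Y\tilde CYC_\eta$. A product containing two factors from $\Sch_4$ is Hilbert-Schmidt, so
$$(1+U\tp QU)^{-1}\equiv C_\eta-\Gamma C_\eta-C_\eta\Gamma\tp+C_\eta(\Gamma+\Gamma\tp)C_\eta .$$
Substituting for $C_\eta$ and using \eqref{main} once more, we find
$$Z(U\tp QU)\equiv Z_\eta+B+X,$$
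where
$$X=-\Gamma Z_\eta-Z_\eta\Gamma\tp+Z_\eta B+BZ_\eta-Z_\eta BZ_\eta .$$
By \eqref{Zimp}, the left side is $\equiv Z$. Applying $\alpha_\eta$ gives $D(\eta)\equiv-\alpha_\eta(X)$. Every term of $X$ contains a factor $Z_\eta$ and a factor in $\Sch_4$. Therefore, for all $\eta\in E_0$,
\begin{equation}\label{gain}
D(\eta)\in\Sch_4,\qquad\text{and}\qquad D(\eta)\in\Sch_2\ \text{ if }Z\in\Sch_4 .
\end{equation}

\subsection{Averaging over time}
Let $p=2$ or $p=4$, and suppose that $D(\eta)\in\Sch_p$ for all $\eta\in E_0$. We claim that $Z\in\Sch_p$.

The function $\|D(\eta)\|_p$ is lower semicontinuous. The sets $\{\eta\in J:\|D(\eta)\|_p\le n\}$ are therefore closed, and they cover $E_0$. One of them, say $E$, has positive measure. Put $g=\mathbf 1_E/|E|$.

For $h\in L^1(\RR)$ and a bounded antilinear operator $X$, define the weak integral $\alpha_h(X)=\int h(\eta)\alpha_\eta(X)\,d\eta$. It satisfies $\|\alpha_h(X)\|_p\le\|h\|_{L^1}\|X\|_p$. Because $X$ is antilinear, the frequencies add:
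\begin{equation}\label{mult}
\jb{e_j,\alpha_h(X)e_l}=\hat h(-\omega_j-\omega_l)\jb{e_j,Xe_l}.
\end{equation}

Averaging the definition of $D$ gives
\begin{equation}\label{avg}
Z-\alpha_g(Z)=\int g(\eta)D(\eta)\,d\eta-\int g(\eta)\alpha_\eta(B(\eta))\,d\eta .
\end{equation}
The first integral is in $\Sch_p$. The second is diagonal. With $g_\tau=g\mathbf 1_{[\tau,\infty)}$, its entries are
$$\int g(\eta)e^{-2i\omega_j\eta}\beta_j(\eta)\,d\eta=-i\int_Js(\tau)e^{2i\omega_j\tau}\,\frac{\hat g_\tau(-2\omega_j)}{2\omega_j}\,d\tau .$$
By Minkowski's inequality and \eqref{samp}, their $\ell^2$ norm is at most $C\|s\|_{L^1(J)}\|g\|_{L^2}$. So the second integral is Hilbert-Schmidt, even when $s$ is not square integrable. Hence $Z-\alpha_g(Z)\in\Sch_p$.

Since $g$ is a probability density, $\re\hat g(\lambda)<1$ for $\lambda\ne0$. Choose $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$ and $\zeta(0)>0$. Then $1-\hat g+\zeta$ has no zero on $\RR$. Wiener's lemma \cite{Rudin} provides $h\in L^1(\RR)$ with
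$$(1+\hat h)(1-\hat g+\zeta)=1 .$$
As $\omega_j+\omega_l\ge2$, the function $\zeta$ vanishes at all the frequencies in \eqref{mult}. Therefore
$$Z=(1+\alpha_h)\bigl(Z-\alpha_g(Z)\bigr)\in\Sch_p,$$
which proves the claim.

\subsection{The uniqueness theorem}
The first part of \eqref{gain}, with $p=4$, gives $Z\in\Sch_4$. The second part, with $p=2$, then gives $Z\in\Sch_2$. Thus $Z$ is a compact symmetric contraction without the eigenvalues $\pm1$, and so $\|Z\|<1$. It follows that $Q=(1+Z)(1-Z)^{-1}$ is bounded and $Q\equiv1$. Combining this with Section 3 and Theorem \ref{T1}, we obtain the main result.

\begin{theorem}\label{T3}
Let $\mu^2$ belong to the class \eqref{class}.
\begin{enumerate}
\item[(i)] Every Fock representation that implements $U(\eta)$ for a set of times of positive outer measure is unitarily equivalent to $\pi_1$.
\item[(ii)] If $\mu^2$ is locally square integrable, then up to unitary equivalence exactly one Fock representation implements $U(\eta)$ for all $\eta\in I$. Otherwise there is none.
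\end{enumerate}
\end{theorem}

A dense set of times would not suffice in (i). Take $\mu^2=1$ on a cubic torus, where the gaps between successive $\omega_j$ tend to zero, and let $\eta_1,\eta_2,\dots$ be any sequence of times. By Dirichlet's approximation theorem, there are distinct indices $j_n$ with $|e^{2i\omega_{j_n}\eta_l}-1|\le2^{-n}$ for all $l\le n$. Let $Q=\operatorname{diag}(2,\frac12)$ on these modes and $Q=1$ on the others. For $M=Q^{1/2}U(\eta_l)Q^{-1/2}$, the $n$th block of $M\tp M-1$ is $O(2^{-n})$. So $\pi_Q$ implements every $U(\eta_l)$, although $Q\not\equiv1$.

Nor can the Fock hypothesis be dropped. For $\mu^2=1$, the product state with one quantum in every mode is pure and stationary. Its representation has unitary evolution but is inequivalent to $\pi_1$.

\section{Conclusion}

The time-frozen representations of \cite{BD} are all one representation. It carries a unitary evolution through every change of a mode from oscillator to repulsive unit, and no other Fock representation does so. This conclusion needs neither homogeneity nor a symmetric vacuum. Within the class \eqref{class}, it holds exactly when the effective squared mass is locally square integrable. In de Sitter space, the energy density of the unstable modes approaches the same constant in all states of finite particle number.

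Two limits of these results should be noted. Inhomogeneities that are merely square integrable have been treated only in flat regions away from the wall; elsewhere we assumed one bounded time derivative. Also, the necessity of square integrability concerns the homogeneous part of the mass. We do not claim it for arbitrary inhomogeneous masses outside the class \eqref{class}.

\section{Appendix A: Comparison with Minkowski space}

We prove \eqref{key}. Write $\jb\tau=(1+\tau^2)^{1/2}$. By density and a finite decomposition, we may assume that $y$ is bounded, non-negative and supported in $J\times O$. Here $O$ is a ball whose $2\delta$-neighbourhood is Euclidean and avoids the wall.

Let $F\in L^2$ be supported in $J\times O$, and put $\hat F_j(\tau)=\jb{e_j,\hat F(\tau)}$. Then
$$\|T^*F\|^2=\sum_j(2\omega_j)^{-1}|\hat F_j(\omega_j)|^2 .$$
Choose $\theta\in C_c^\infty(\RR)$ equal to $1$ on $J$, so that $\hat F_j=(2\pi)^{-1}\hat\theta*\hat F_j$. Since $|\omega_j-k_j|\le1$, the Cauchy-Schwarz inequality gives
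$$|\hat F_j(\omega_j)|^2\le C\int\jb{\tau-k_j}^{-6}|\hat F_j(\tau)|^2d\tau .$$

Let $\psi$ be the convolution of $\jb\cdot^{-3}$ with a non-zero, non-negative Schwartz function whose Fourier transform is supported in $[-\delta,\delta]$. Then $\psi$ lies between two positive multiples of $\jb\cdot^{-3}$. Put
$$\Psi_\tau(k)=\psi(\tau-k)+\psi(\tau+k),\qquad r(\tau)=\begin{cases}\jb\tau^{-1},&\tau\ge0,\\ \jb\tau^{-3},&\tau<0.\end{cases}$$
For $k\ge0$ we have
\begin{equation}\label{sand}
\jb k^{-1}\jb{\tau-k}^{-6}\le Cr(\tau)\Psi_\tau(k)\le C'\jb k^{-1}\jb{\tau-k}^{-2}.
\end{equation}
For $\tau\ge0$, both inequalities hold because $\jb\tau/\jb k$ and its reciprocal are at most $\sqrt2\jb{\tau-k}$. For $\tau<0$, they follow from $\max(\jb\tau,\jb k)\le\jb{\tau-k}\le C\jb\tau\jb{\tau+k}$.

The first inequality in \eqref{sand} gives
$$\|T^*F\|^2\le C\int r(\tau)\bigl\langle\hat F(\tau),\Psi_\tau(\sqrt{-\Delta})\hat F(\tau)\bigr\rangle\,d\tau .$$
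The operator $\Psi_\tau(\sqrt{-\Delta})$ is a superposition of the wave propagators $\cos(t\sqrt{-\Delta})$ with $|t|\le\delta$. By finite propagation speed, the inner product is unchanged if $\Sigma$ is replaced by $\RR^3$.

Write $q=(\tau,\mathbf q)$, $\varepsilon_q=e^{i(\tau\eta-\mathbf q\cdot x)}$ and $\tilde F(q)=\int F\varepsilon_q$. Plancherel's theorem and the second inequality in \eqref{sand} now give
\begin{equation}\label{comp}
\|T^*F\|^2\le C\int\sigma(q)|\tilde F(q)|^2d^4q,\qquad \sigma(q)=\frac1{|\mathbf q|\,\jb{\tau-|\mathbf q|}^{2}} .
\end{equation}
The density $\sigma$ is a superposition of translates, by $\lambda$ in the $\tau$ direction, of the light-cone measure $\sigma_0=\delta(\tau-|\mathbf q|)/|\mathbf q|$. The weight $\jb\lambda^{-2}$ of this superposition is integrable.

Let $T_0f=(2|\nabla|)^{-1/2}e^{-i|\nabla|\eta}f$ be the analogue of $T$ for the wave equation on $\RR^{1+3}$. The theorem of Frank and Sabin \cite{FS} for the cone states that
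$$\|wT_0T_0^*w\|_4\le C\|w\|_{L^4(\RR^4)}^2 .$$
This is the dual form of \cite[Theorem 1.2]{BLN} with $d=3$ and $q=r=4$. Take $w=y^{1/2}$. Applied to $wF$, the bound \eqref{comp} is the operator inequality
$$0\le wTT^*w\le C\int\jb\lambda^{-2}e^{-i\lambda\eta}\,wT_0T_0^*w\,e^{i\lambda\eta}\,d\lambda .$$
Hence $\|L[y]\|_4=\|wTT^*w\|_4\le C\|y\|_{L^2}$.

For $N[y]$, apply \eqref{comp} twice:
\begin{align*}
\sum_{j,l}\Big|\int y\bar\chi_j\bar\chi_l\Big|^2&=\sum_l\|T^*(y\bar\chi_l)\|^2\le C\int\sigma(q)\sum_l\Big|\int y\varepsilon_q\bar\chi_l\Big|^2d^4q\\
&=C\int\sigma(q)\|T^*(y\varepsilon_q)\|^2d^4q\le C'\int(\sigma*\sigma)(q)\,|\tilde y(q)|^2d^4q .
\end{align*}
The convolution $\sigma_0*\sigma_0$ is the usual two-particle phase-space volume. It is Lorentz invariant and supported in the forward cone, and evaluation at $\mathbf q=0$ shows that it equals $2\pi$ there. So $\sigma*\sigma$ is bounded, and Plancherel's theorem gives $\|N[y]\|_2\le C\|y\|_{L^2}$.

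\section{Appendix B: Sampling at the mode frequencies}

The two facts used in Section 4.3 are inequalities of Plancherel-P\'olya type. By \eqref{Weyl}, there are constants $b,n_0$ and $c_0>0$ with the following property. The interval $I_n=[nb,(n+1)b)$ contains at most $C(n+1)^2$ of the numbers $2\omega_j$, counted with multiplicity, and at least $c_0n^2$ of them when $n\ge n_0$.

For $g\in L^2$ supported in $J$, the upper bound gives
$$\sum_j\omega_j^{-2}|\hat g(2\omega_j)|^2\le C\sum_n\sup_{I_n}|\hat g|^2\le C'\int\left(|\hat g|^2+|\hat g'|^2\right)d\lambda\le C''\|g\|_{L^2}^2 .$$
The other sign follows by conjugating $g$. This is \eqref{samp}.

Now put $\ell_0=1/(2b)$. Let $g\in L^1$ be real and supported in an interval of length $\ell_0$, and suppose that the sum in \eqref{samp} is finite. Translation does not change $|\hat g|$, so we may centre the interval at $0$. For $n\ge n_0$, let $\lambda_n$ minimize $|\hat g|$ among the frequencies $2\omega_j$ in $I_n$. For $n<n_0$, choose any $\lambda_n\in I_n$. The lower bound on the number of frequencies gives $\sum_n|\hat g(\lambda_n)|^2<\infty$.

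Convolve $g$ with a narrow smooth probability density, so that the result is supported in $[-\ell_0,\ell_0]$, and let $F$ be its Fourier transform. Then $|F|\le|\hat g|$ and $\|F'\|_{L^2}\le\ell_0\|F\|_{L^2}<\infty$. Both $|F|$ and $|F'|$ are even. On each interval,
$$\int_{I_n}|F|^2\le2b|F(\lambda_n)|^2+2b^2\int_{I_n}|F'|^2 .$$
Summing over $n$ and using $2b^2\ell_0^2=\frac12$, we obtain
$$\int_0^\infty|F|^2\le4b\sum_n|\hat g(\lambda_n)|^2 .$$
Let the width of the smoothing tend to zero. Fatou's lemma gives $\hat g\in L^2$, and hence $g\in L^2$.

\end{document}
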